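\documentclass{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\cov}{\mathrel{\lhd}}
\newcommand{\meets}{\between}
\newcommand{\dn}{\mathbin{\downarrow}}
\newcommand{\ball}{\mathsf{b}}
\newcommand{\Ball}{\mathrm{B}}
\newcommand{\wb}{\mathsf{wb}}
\newcommand{\rc}{\mathsf{rc}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
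\newcommand{\Real}{\mathbb{R}}
\newcommand{\LKUSpa}{\mathbf{LKUSpa}}
\newcommand{\ChUSpa}{\mathbf{ChUSpa}}
\newcommand{\OLK}{\mathbf{OLKCReg}}
\newcommand{\OLKd}{\mathbf{OLKCReg}_{\mathrm{d}}}
\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\REA}{\mathrm{REA}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\ECT}{\mathrm{ECT}}
\newcommand{\MP}{\mathrm{MP}}

\begin{document}

\title{The image of the localic completion of uniform spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{constructive mathematics; formal topologies; uniform spaces; localic completion; locally compact spaces; recursive counterexamples}

\begin{abstract}
Kawai embedded the Bishop locally compact uniform spaces fully and faithfully into the overt locally compact completely regular formal topologies. We extend this embedding to an equivalence of categories. Its domain consists of uniform spaces with a chart, that is, a set of balls witnessing local compactness. Its codomain consists of all such formal topologies whose points are dense, a condition that is automatic in ZFC.

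We then determine which of these topologies are localic completions of arbitrary uniform spaces, and which are localic completions of Bishop locally compact ones. These results are proved in $\CZF$, without choice and without the Regular Extension Axiom.

Two classically redundant ingredients occur in them: the chart, and the existence of enough compact subtopologies with dense points. Recursive counterexamples show that neither can be removed, even with Dependent Choice. One of the examples also confirms Bridges's recent suspicion that a theorem on totally bounded sublevel sets in locally convex spaces is not constructively provable.
\end{abstract}

\maketitle

\section{Introduction}

Bishop's constructive mathematics \cite{Bis} and formal topology \cite{Sam} often describe the same space, but taking formal points is a poor way of comparing them. Already for Cantor space, the agreement of the two notions of covering amounts to the Fan theorem. Vickers's localic completion \cite{Vic} avoids this difficulty, and Palmgren \cite{Pal07} used it to embed locally compact metric spaces into formal topologies. Kawai \cite[Theorem 4.23]{Kaw} extended the embedding to a full and faithful functor
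\[
 \cU\colon \LKUSpa\to\OLK
\]
from locally compact uniform spaces to overt locally compact completely regular formal topologies. The objects of $\LKUSpa$ are the uniform spaces in which every ball lies in a complete and totally bounded subset. We call them \emph{Bishop locally compact}.

Kawai's theorem has two limitations. Its domain is narrow: it excludes $(0,1)$ with the usual metric, and classically it reaches only $\sigma$-compact spaces. Moreover, the image is not described. For metric spaces both points have been addressed. Palmgren \cite{Pal10} treated open subspaces, and Kawai \cite{KawC,KawLC} characterised the image using Dependent Choice ($\DC$) and countability conditions on the base. In a different direction, Isaev \cite{Isa} obtained, in topos logic, an equivalence between a class of locales and a class of complete cover spaces, and showed that maps between locally compact cover spaces are the locally uniform ones. A cover space carries its whole collection of admissible covers as primitive data.

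Our aim is to remove both limitations for uniform spaces, and to show that the resulting statements cannot be simplified in the ways that classical mathematics suggests. Say that an overt formal topology has \emph{dense points} if every positive element belongs to a formal point. Every localic completion has this property. Let $\OLKd$ be the corresponding full subcategory of $\OLK$. In ZFC the two categories coincide.

The results are as follows. In Section \ref{sec:charts} we introduce charted uniform spaces. They include the Bishop locally compact spaces and, classically, all uniform spaces with a locally compact topology. In Section \ref{sec:equiv} we prove that \emph{$\cU$ extends to an equivalence between charted uniform spaces and $\OLKd$} (Theorem \ref{thm:main}). This may be read as a predicative counterpart, in terms of pseudometrics, of the locally compact part of Isaev's theory.

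In Section \ref{sec:image} we return to $\cU$ itself. An object of $\OLKd$ is the localic completion of some uniform space exactly when it is paracompact in an inductive sense, and $\cU$ is full and faithful on all complete spaces whose localic completion is locally compact (Theorem \ref{thm:para}). The image of Kawai's functor is cut out by two conditions: a form of $\sigma$-compactness, and the requirement that every relatively compact open lie in a compact subtopology with dense points (Theorem \ref{thm:bishop}). In particular, compact uniform spaces are equivalent to compact completely regular formal topologies with dense points (Corollary \ref{cor:compact}).

In Section \ref{sec:rec} we show that the second condition cannot be dropped, even with $\DC$, although it is not needed classically or in the metric characterisation (Theorem \ref{thm:counter}). The same construction refutes, in recursive mathematics, Theorem 5.4.6 of Bridges and V\^{\i}\c{t}\u{a} \cite{BV}. Bridges \cite{Bri} recently judged that theorem unlikely to hold constructively, and proved it for countably many seminorms. Finally, we show that charts cannot be eliminated from the equivalence (Theorem \ref{thm:chartneeded}).

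We work in $\CZF$ \cite{AR}. Countable Choice is used only in Proposition \ref{prop:sigma}, and the additional axioms of Section \ref{sec:rec} are stated there. The Regular Extension Axiom ($\REA$) is not used. By an \emph{equivalence} we mean a full, faithful and essentially surjective functor.

\begin{notation}
\emph{Finite} means finitely enumerable. We write $U\meets V$ if $U\cap V$ is inhabited. For a relation $r$, the direct and inverse images of a set $U$ are $rU$ and $r^-U$. Reals are Dedekind reals, and $\varepsilon,\delta,\theta,\xi$ range over positive rationals.
\end{notation}

\section{Formal topologies}\label{sec:ft}

Our conventions are those of \cite[Sections 2 and 4]{Kaw}. We recall what is needed and add the notions concerning points.

\subsection{Local compactness and complete regularity}
A formal topology $\cS=(S,\cov,\le)$ is a preordered set with a cover relation for which each $\{a\mid a\cov U\}$ is a set. We write $U\dn V$ for the set of elements lying below both a member of $U$ and a member of $V$. A \emph{formal topology map} $r\colon\cS\to\cS'$ is a relation such that
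\[
 S\cov r^-S',\qquad r^-a\dn r^-b\cov r^-(a\dn b),\qquad a\cov' U\implies r^-a\cov r^-U .
\]
Maps $r,s$ are equal if $r^-a$ and $s^-a$ cover each other for every $a$. A map is an isomorphism if $r^-$ induces an order isomorphism of the associated frames. It acts on formal points by $\Pt(r)(\alpha)=r\alpha$.

A \emph{subtopology} is given by a larger cover on the same base. The \emph{open subtopology} determined by $V\subseteq S$ has the cover $a\dn V\cov U$. The \emph{image} of $r\colon \cS\to\cS'$ is the subtopology of $\cS'$ with the cover $r^-a\cov r^-U$.

Write $U\ll V$ if every cover of $V$ has a finite subset covering $U$. Write $U\lll V$ if $S\cov U^*\cup V$, where $U^*=\{b\mid b\dn U\cov\emptyset\}$. For every map $r$, the operation $r^-$ preserves $\lll$. A \emph{locally compact} topology comes with sets $\wb(a)$ of elements $b\ll a$ such that $a\cov\wb(a)$. A \emph{completely regular} topology comes with sets $\rc(a)$ such that $a\cov\rc(a)$ and each $b\in\rc(a)$ is joined to $a$ by a scale. A scale is a family $(U_q)_{q\in\Rat\cap[0,1]}$ with $b\cov U_0$, $U_1\cov a$ and $U_p\lll U_q$ for $p<q$.

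The following facts are well known; see \cite{Joh} for (1) and (2), and \cite{Acz} for (3).

\begin{lem}\label{lem:std}
Let $\cS$ be locally compact and completely regular.
\begin{enumerate}
\item $U\ll V$ if and only if $U\lll V$ and $U\ll S$.
\item If $U\ll V$, then $U\ll V'\ll V$ for some $V'$.
\item $\Pt(\cS)$ is a set.
\end{enumerate}
\end{lem}
\begin{proof}
We recall why (3) holds in $\CZF$. A point $\alpha$ gives a total relation from $\{(a,b)\mid a\in\rc(b)\}$ to $\{0,1\}$: relate $(a,b)$ to $0$ if $\alpha\meets a^*$, and to $1$ if $b\in\alpha$. From any total subrelation $R$ we recover $\alpha$ as $\{b\mid \exists a\,((a,b),1)\in R\}$. By Fullness, all points therefore lie in one set. Being a point is a bounded condition, because only finite covers and the covers $a\cov\wb(a)$ have to be tested.
\end{proof}

\subsection{Dense points}
Suppose that $X=\Pt(\cS)$ is a set. Put $a_*=\{x\in X\mid a\in x\}$ and $U_*=\bigcup_{a\in U}a_*$. If $\cS$ has dense points, then every $U$ is covered by those of its elements $a$ for which $a_*$ is inhabited.

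\begin{defi}
Let $d$ be a pseudometric on $X$. An element $a\in S$ is \emph{$(d,\varepsilon)$-small} if $d(x,y)<\varepsilon$ for all $x,y\in a_*$. We call $d$ \emph{continuous on $\cS$} if, for each $\varepsilon$, the $(d,\varepsilon)$-small elements cover $S$. A function $\varphi\colon X\to\Real$ is continuous on $\cS$ if $d_\varphi(x,y)=|\varphi(x)-\varphi(y)|$ is.

A set $A\subseteq X$ is \emph{bounded} if $A\subseteq V_*$ for some $V\ll S$.
\end{defi}

Continuous pseudometrics are closed under binary sups and positive rational multiples. If $\cS$ is locally compact, the set $V$ may be taken to be a finite subset of $\bigcup_a\wb(a)$, so boundedness is expressed by a bounded formula.

\begin{lem}\label{lem:dense}
Let $\cS$ be an object of $\OLKd$ and let $X=\Pt(\cS)$.
\begin{enumerate}
\item If $U_*\subseteq V_*$ and $V\ll V'$, then $U\cov V'$. In particular, $U\ll S$ whenever $U_*$ is bounded.
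\item If $A$ is bounded and $d$ is continuous, then for each $\varepsilon$ finitely many $d$-balls of radius $\varepsilon$ cover $A$.
\item There is a set $\Phi$ of continuous functions $X\to[0,1]$ with the following property: whenever $a\in\rc(b)$, some $\varphi\in\Phi$ equals $1$ on $a_*$ and satisfies $\{\varphi>0\}\subseteq b_*$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $U\cov (U\dn V^*)\cup V'$. No point meets both $V$ and $V^*$, so no element of $U\dn V^*$ belongs to a point. Hence $U\dn V^*\cov\emptyset$, and $U\cov V'$. The last assertion follows by Lemma \ref{lem:std}(2).

(2) Let $A\subseteq V_*$ with $V\ll S$. Cover $V$ by finitely many positive $(d,\varepsilon)$-small elements, and choose a point in each.

(3) By the usual Urysohn construction \cite[IV.1]{Joh}, \cite{Cur}, a scale from $a$ to $b$ determines a map from $\cS$ to the formal reals whose action on points is such a function $\varphi$. The inverse images of short intervals cover $S$, so $\varphi$ is continuous. Now apply Strong Collection.
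\end{proof}

\section{Localic completion of charted spaces}\label{sec:charts}

\subsection{Localic completions}
A \emph{uniform space} $(X,M)$ is a set with an inhabited set $M$ of real valued pseudometrics that is closed under binary sups and separates points. Its set $U_X$ of \emph{formal balls} consists of the symbols $\ball_d(x,\varepsilon)$ with $d\in M$ and $x\in X$. They are ordered by
\[
 \ball_d(y,\delta)\le\ball_\rho(x,\varepsilon)\iff \rho\le d\ \text{ and }\ \rho(x,y)+\delta\le\varepsilon ,
\]
and $<$ is defined likewise with a strict last inequality. The relation $<$ interpolates and absorbs $\le$ on either side. We write $V<U$ if every member of $V$ is $<$ some member of $U$. Put
\begin{gather*}
 \ball_d(x,\varepsilon)_*=\Ball_d(x,\varepsilon)=\{y\mid d(x,y)<\varepsilon\},\qquad \Diamond x=\{a\mid x\in a_*\},\\
 \cC^\varepsilon_d=\{\ball_d(x,\varepsilon)\mid x\in X\}.
\end{gather*}
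The \emph{localic completion} $\cU(X)=(U_X,\cov_X,\le)$ is inductively generated by
\[
 \text{(U1)}\quad a\cov_X\{b\mid b<a\},\qquad\qquad \text{(U2)}\quad a\cov_X a\dn\cC^\varepsilon_d .
\]
Without $\REA$, the relation $\cov_X$ is an inductively defined class, and this is all we need. When we say that $\cU(X)$ is locally compact, we include the assertion that each $\{a\mid a\cov_X U\}$ is a set.

We use the following results of \cite{Kaw}.
\begin{itemize}
\item Each $\Diamond x$ is a formal point, and it determines $x$. The space $X$ is complete if and only if every formal point has this form (Propositions 3.23 and 3.27).
\item The formal points constitute a set, which is a completion $\hat X$ of $X$, and $\cU(X)\cong\cU(\hat X)$ (Lemma 3.28, Theorem 3.30 and Section 3.4.4).
\item If $a<b$, then $a\lll b$ (Lemma 4.2).
\item $X$ is totally bounded if and only if $\cU(X)$ is compact (Theorem 4.15).
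\item Bishop locally compact spaces are complete (Lemma 4.17).
\end{itemize}

The next two lemmas isolate the argument of \cite[Proposition 4.9]{Kaw}.

\begin{lem}\label{lem:ind}
Let $U\subseteq U_X$, and let $\Theta$ be a property of balls such that
\begin{enumerate}[label=(\roman*)]
\item $\Theta(b)$ holds whenever $b<u\in U$;
\item $\Theta(b)$ holds whenever $b<a$ and, for some $\rho$ and $\theta$, we have $\Theta(c')$ for all $c'<c\in a\dn\cC^\theta_\rho$.
\end{enumerate}
Then $b<a\cov_X U$ implies $\Theta(b)$.
\end{lem}
\begin{proof}
Apply induction on $\cov_X$ to the predicate $(\forall b<a)\,\Theta(b)$. It holds on $U$ by (i) and is downward closed. It is inherited along (U1) by interpolation, and along (U2) by (ii).
\end{proof}

\begin{lem}\label{lem:dich}
Given $b<a$, $\rho\in M$ and $\theta$, there are $d\ge\rho$ in $M$ and $\xi\le\theta/2$ such that for every $z\in X$,
\[
 \ball_d(z,2\xi)\in a\dn\cC^\theta_\rho\qquad\text{or}\qquad \Ball_d(z,\xi)\cap b_*=\emptyset .
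\]
\end{lem}
\begin{proof}
Write $a=\ball_\sigma(x,\varepsilon)$ and $b=\ball_{\sigma'}(y,\delta)$. Take $d=\sup\{\sigma,\rho\}$, and take $\xi\le\theta/2$ with $\sigma(x,y)+\delta+4\xi\le\varepsilon$. If $\sigma(x,z)<\varepsilon-2\xi$, the first alternative holds. If $\sigma(x,z)>\varepsilon-3\xi$, the second holds, since a common point would give $\sigma(x,z)<\sigma(x,y)+\delta+\xi\le\varepsilon-3\xi$.
\end{proof}

\subsection{Precompact sets}
\begin{defi}
Let $A\subseteq X$ and $U\subseteq U_X$.
\begin{enumerate}
\item $A$ is \emph{precompact} if for all $d\in M$ and $\varepsilon$ there is a finite $Z\subseteq X$ with $A\subseteq\bigcup_{z\in Z}\Ball_d(z,\varepsilon)$. A ball $a$ is precompact if $a_*$ is.
\item $A\Subset U$ if $A\subseteq V_*$ for some finite $V<U$.
\item $U$ \emph{uniformly covers} $A$ if there are $d$ and $\theta$ with $\{\ball_d(x,\theta)\mid x\in A\}<U$.
\end{enumerate}
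\end{defi}

The net $Z$ need not lie in $A$. Thus precompactness, unlike total boundedness, passes to arbitrary subsets.

\begin{lem}\label{lem:cover}
\leavevmode
\begin{enumerate}
\item If $A\Subset U$, then $U$ uniformly covers $A$.
\item If $U$ uniformly covers $a_*$, then $a\cov_X U$.
\item If $A$ is precompact, $A\Subset U'$ and $U'\cov_X U$, then $A\Subset U$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $A$ be covered by finitely many balls $\ball_{d_i}(x_i,\varepsilon_i)<u_i\in U$. Choose $d\in M$ above all $d_i$, and $\theta$ such that $\ball_{d_i}(x_i,\varepsilon_i+\theta)<u_i$ for all $i$. If $x\in\Ball_{d_i}(x_i,\varepsilon_i)$, then $\ball_d(x,\theta)<u_i$.

(2) An element of $a\dn\cC^\theta_d$ with centre $x$ satisfies $x\in a_*$ and lies below $\ball_d(x,\theta)$. Now use (U2).

(3) We apply Lemma \ref{lem:ind} with $\Theta(b)$ the statement $A\cap b_*\Subset U$. Condition (i) is clear. For (ii), take $d$ and $\xi$ from Lemma \ref{lem:dich}, and a finite $\xi$-net $Z$ for $A$ with respect to $d$. For each $z\in Z$, either $A\cap\Ball_d(z,\xi)\Subset U$ by hypothesis, or $\Ball_d(z,\xi)$ misses $b_*$. Taking a finite union gives $\Theta(b)$. Hence $\Theta(b)$ holds whenever $b<u\in U'$, and finitely many such $b$ cover $A$.
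\end{proof}

For a downward closed set $W$ of precompact balls, let $\cL(X,W)$ be $W$ with the restrictions of $\cov_X$ and $\le$. It is a presentation of the open subtopology of $\cU(X)$ determined by $W$.

\begin{prop}\label{prop:L}
Let $W$ be a downward closed set of precompact balls.
\begin{enumerate}
\item For $a\in W$, we have $a\cov_X U$ if and only if $b_*\Subset U$ for all $b<a$.
\item $\cL(X,W)$ is an object of $\OLKd$, in which $b<a$ implies $b\ll a$.
\item The assignment $\alpha\mapsto\alpha\cap W$ is a bijection from the formal points of $\cU(X)$ that meet $W$ onto $\Pt(\cL(X,W))$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $b<a\cov_X U$, then $b_*\Subset\{a\}$, so $b_*\Subset U$ by Lemma \ref{lem:cover}(3). The converse follows from Lemma \ref{lem:cover}(1), (2) and (U1).

(2) By (1), the cover is defined by a bounded formula, so $\cL(X,W)$ is a formal topology. If $b<a\cov_X U$, then $b_*\Subset U_0$ for some finite $U_0\subseteq U$, whence $b\cov_X U_0$. So we may put $\wb(a)=\{b\mid b<a\}$. Let $\rc(a)$ consist of the smaller concentric balls for the same pseudometric. Linear interpolation of radii gives the scales, since $<$ implies $\lll$. Finally, a ball of $W$ with centre $x$ belongs to the point $\Diamond x\cap W$. So every element is positive and the points are dense.

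(3) The inverse is upward closure, because $b\dn w\subseteq W$ for all $b\in U_X$ and $w\in W$.
\end{proof}

\subsection{Charts}
\begin{defi}
A \emph{chart} on a uniform space $X$ is a downward closed set $W\subseteq U_X$ such that
\begin{enumerate}[label=(W\arabic*)]
\item $X=W_*$;
\item every ball in $W$ is precompact;
\item every formal point of $\cU(X)$ that meets $W$ has the form $\Diamond x$.
\end{enumerate}
The pair $(X,W)$ is a \emph{charted space}. A \emph{morphism} $f\colon(X,W)\to(Y,V)$ is a function such that, for every $A\Subset W$, $f$ is uniformly continuous on $A$ and $f[A]\Subset V$. These form a category $\ChUSpa$.
\end{defi}

In point-set terms, (W3) says that a Cauchy filter converges as soon as it contains some $b_*$ with $b<w\in W$. The definition of morphism follows the treatment of open subspaces by well-contained subsets, as in \cite{Pal10}. By Proposition \ref{prop:L}(3), $x\mapsto\Diamond x\cap W$ identifies $X$ with $\Pt(\cL(X,W))$. The two meanings of $a_*$ agree under this identification.

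\begin{example}\label{eg:charts}
If $X$ is Bishop locally compact, then $U_X$ is a chart. On $(0,1)$, the balls $\ball(x,\varepsilon)$ with $\varepsilon<x<1-\varepsilon$ form a chart.

A space that has a chart has a largest one: it consists of the precompact balls $a$ such that every formal point containing $a$ has the form $\Diamond x$. In ZFC, a uniform space has a chart exactly when its topology is locally compact. There $A\Subset W$ just says that $A$ has compact closure, and the morphisms are the continuous functions.
\end{example}

\begin{lem}\label{lem:covering}
Let $(X,W)$ be a charted space with $U_X\cov_X W$. Then $X$ is complete, $\cL(X,W)\cong\cU(X)$, and $A\Subset W$ holds exactly for the precompact sets $A$. The morphisms between two such spaces are the functions that are uniformly continuous on every precompact set.
\end{lem}
\begin{proof}
Every formal point meets $W$, so $X$ is complete. The inclusion of $\cL(X,W)$ is an isomorphism because $W$ covers. If $A\Subset W$, then $A$ is precompact by (W2). If $A$ is precompact, then $A\Subset U_X$, and so $A\Subset W$ by Lemma \ref{lem:cover}(3).

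It remains to see that a function $f$ which is uniformly continuous on precompact sets preserves precompactness. It suffices to treat $b_*$ with $b<w\in W$. Given a pseudometric and a tolerance on the codomain, let $(\rho,\theta)$ be a corresponding modulus for $f$ on $w_*$. Take $d,\xi$ from Lemma \ref{lem:dich} for $b<w$, and a $\xi$-net for $b_*$ with respect to $d$. After discarding net points whose $\xi$-balls miss $b_*$, we may assume that the net lies in $w_*$. Its image is the required net for $f[b_*]$.
\end{proof}

A precompact set is either empty or contained in a ball. So between Bishop locally compact spaces, the morphisms are the functions that are uniformly continuous on each ball. Hence $X\mapsto(X,U_X)$ makes $\LKUSpa$ a full subcategory of $\ChUSpa$.

\section{Equivalence of categories}\label{sec:equiv}

\subsection{Maps into a localic completion}
In this subsection, $\cS$ is any formal topology with dense points such that $\Pt(\cS)$ is a set, and $(Y,N)$ is any uniform space. A function $f\colon\Pt(\cS)\to Y$ is \emph{continuous on $\cS$} if $\rho\circ(f\times f)$ is continuous on $\cS$ for each $\rho\in N$. As in \cite{Pal07,Kaw}, define
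\[
 a\mathrel{r_f}b\iff(\exists b'<b)\ f[a_*]\subseteq b'_* .
\]
The following lemma is a form of the extension property of complete uniform locales (cf.\ \cite{Man}).

\begin{lem}\label{lem:ext}
\leavevmode
\begin{enumerate}
\item If $f$ is continuous on $\cS$ and $U$ uniformly covers $f[a_*]$, then $a\cov r_f^-U$.
\item If $f$ is continuous on $\cS$, then $r_f\colon\cS\to\cU(Y)$ is a formal topology map, and $r_fx=\Diamond f(x)$ for every point $x$.
\item If $r\colon\cS\to\cU(Y)$ is a formal topology map with $rx=\Diamond f(x)$ for every point $x$, then $f$ is continuous on $\cS$ and $r=r_f$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\rho,\delta$ witness the uniform covering. The element $a$ is covered by positive elements $c\le a$ that are $(\rho\circ(f\times f),\delta)$-small. For such a $c$, choose $x\in c_*$. Then $f[c_*]\subseteq\Ball_\rho(f(x),\delta)$, and $\ball_\rho(f(x),\delta)<u$ for some $u\in U$. Thus $c\mathrel{r_f}u$.

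(2) Each $\cC^\delta_\rho$ uniformly covers $Y$, so $S\cov r_f^-\cC^\delta_\rho$ by (1). Let $a\in r_f^-b\dn r_f^-c$. Then $f[a_*]\subseteq b'_*\cap c'_*$ for some $b'<b$ and $c'<c$. By Lemma \ref{lem:cover}(1), there are $\rho,\delta$ such that $\ball_\rho(y,\delta)\in b\dn c$ for all $y\in b'_*\cap c'_*$. So $b\dn c$ uniformly covers $f[a_*]$, and $a\cov r_f^-(b\dn c)$. This gives the first two conditions on a map, and shows that $r_f$ respects (U2). It clearly respects $\le$, and it respects (U1) by interpolation. The third condition follows by induction on $\cov_Y$.

The inclusion $r_fx\subseteq\Diamond f(x)$ is immediate. If $f(x)\in b_*$, choose $\rho,\delta$ with $\ball_\rho(f(x),\delta)<b$. The point $x$ contains a $(\rho\circ(f\times f),\delta)$-small element $a$, and $a\mathrel{r_f}b$.

(3) By hypothesis, $a\mathrel{r}b$ implies $f[a_*]\subseteq b_*$. As $S\cov r^-\cC^{\delta/2}_\rho$ for all $\rho$ and $\delta$, the function $f$ is continuous. Also $r^-b\cov r^-\{b'\mid b'<b\}\subseteq r_f^-b$.

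Conversely, let $f[a_*]\subseteq b'_*$ with $b'<b$. Choose $\rho,\delta$ with $\ball_\rho(y,2\delta)<b$ for all $y\in b'_*$. The positive elements $c$ of $a\dn r^-\cC^\delta_\rho$ cover $a$. For such a $c$, take $x\in c_*$ and $z\in Y$ with $c\cov r^-\ball_\rho(z,\delta)$. Then $f(x)\in b'_*\cap\Ball_\rho(z,\delta)$, so
\[
 \ball_\rho(z,\delta)\le\ball_\rho(f(x),2\delta)<b .
\]
Hence $c\cov r^-b$, and so $a\cov r^-b$.
\end{proof}

\subsection{Functorial embedding}
Recall that maps $\cS\to\cL(Y,V)$ correspond, by restriction, to maps $r\colon\cS\to\cU(Y)$ with $S\cov r^-V$.

\begin{prop}\label{prop:ff}
The assignments $(X,W)\mapsto\cL(X,W)$ and $f\mapsto r_f$ define a full and faithful functor $\cL\colon\ChUSpa\to\OLKd$.
\end{prop}
\begin{proof}
Let $(X,W)$ and $(Y,V)$ be charted spaces. By Lemma \ref{lem:ext} and the identification of points, $\Pt$ is a bijection from the maps $\cL(X,W)\to\cL(Y,V)$ onto the functions $f\colon X\to Y$ that are continuous on $\cL(X,W)$ and satisfy $W\cov_X r_f^-V$. Its inverse is $f\mapsto r_f$. Since $\Pt$ preserves identities and composition, it suffices to show that these functions are exactly the morphisms.

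Let $f$ be a morphism. The set $W$ is covered by the balls $b$ with $b<w\in W$, and for these $b_*\Subset W$. As $f$ is uniformly continuous on $b_*$, the covers $b\cov_X b\dn\cC^\theta_d$ show that $f$ is continuous on $\cL(X,W)$. As $f[b_*]\Subset V$, Lemmas \ref{lem:cover}(1) and \ref{lem:ext}(1) give $b\cov_X r_f^-V$.

Conversely, let $f$ be continuous with $W\cov_X r_f^-V$, and let $A\Subset W$. Then $A$ is precompact. Given $\rho$ and $\delta$, let $U$ be the set of $(\rho\circ(f\times f),\delta)$-small elements of $W$. By Lemma \ref{lem:cover}(3) and (1), $U$ uniformly covers $A$. So $f$ is uniformly continuous on $A$. Lemma \ref{lem:cover}(3) also gives $A\Subset r_f^-V$, and therefore $f[A]\Subset V$.
\end{proof}

\subsection{Essential surjectivity}
\begin{prop}\label{prop:rec}
Let $\cS$ be an object of $\OLKd$, let $X=\Pt(\cS)$, and let $\Phi$ be as in Lemma \ref{lem:dense}(3). Let $M$ be an inhabited set of continuous pseudometrics, closed under binary sups, such that each $d_\varphi$ with $\varphi\in\Phi$ lies below a member of $M$. Let $W$ be the set of balls $w$ for which $w_*$ is bounded. Then $(X,M)$ is a uniform space, $W$ is a chart on it, and $\cS\cong\cL(X,W)$.
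\end{prop}
\begin{proof}
Call $a\in S$ \emph{inner to} $c$ if $a\in\rc(b)$ for some $b\in\wb(c)$. The elements inner to $c$ cover $c$. Given such $a$ and $b$, take the corresponding $\varphi\in\Phi$ and some $d\ge d_\varphi$ in $M$. Then
\begin{equation}\label{eq:inner}
 \Ball_d(x,1)\subseteq b_*\quad\text{for all }x\in a_*,\qquad\text{and}\qquad b\ll c .
\end{equation}
Every point $x\in c_*$ contains an element inner to $c$. So by \eqref{eq:inner}, every $y$ at distance $0$ from $x$ for all members of $M$ lies in $c_*$. Hence $M$ separates points. Condition (W1) also follows from \eqref{eq:inner}, and (W2) is Lemma \ref{lem:dense}(2). Clearly $W$ is downward closed.

The identity of $X$ is continuous on $\cS$. Let $r=r_{\mathrm{id}}\colon\cS\to\cU(X)$ be the map given by Lemma \ref{lem:ext}(2).

\emph{Every open of $\cS$ is an inverse image.} In the situation of \eqref{eq:inner}, the set $U=\{\ball_d(x,1)\mid x\in a_*\}$ is contained in $W$ and uniformly covers $a_*$. So $a\cov r^-U$. Moreover $(r^-U)_*\subseteq b_*$, so $r^-U\cov c$ by Lemma \ref{lem:dense}(1). Therefore $c$ and $r^-\{w\in W\mid r^-w\cov c\}$ cover each other. In particular $S\cov r^-W$, so $r$ restricts to a map $\cS\to\cL(X,W)$.

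\emph{The operation $r^-$ reflects covers.} Let $w\in W$ and $U\subseteq W$ satisfy $r^-w\cov r^-U$, and let $b<w$. The set $(r^-b)_*=b_*$ is bounded, so $r^-b\ll S$ by Lemma \ref{lem:dense}(1). Also $r^-b\lll r^-w$, since $b\lll w$. By Lemma \ref{lem:std}(1), $r^-b\ll r^-w$. Hence finitely many elements of $r^-U$ cover $r^-b$, and the definition of $r$ gives $b_*\Subset U$. By Proposition \ref{prop:L}(1), $w\cov_X U$.

Thus $r\colon\cS\to\cL(X,W)$ is an isomorphism. It follows that every point of $\cL(X,W)$ has the form $\Diamond x\cap W$ with $x\in X$. By Proposition \ref{prop:L}(3), this is (W3).
\end{proof}

The finite sups of the $d_\varphi$, including the zero pseudometric, always form such a set $M$. Together with Proposition \ref{prop:ff}, this proves our first main result.

\begin{thm}\label{thm:main}
The functor $\cL\colon\ChUSpa\to\OLKd$ is an equivalence of categories. Its restriction to $\LKUSpa$ is the localic completion $\cU$.
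\end{thm}

\begin{rem}
In ZFC every locally compact locale is spatial \cite[VII.4]{Joh}, so $\cL$ is then an equivalence with the whole of $\OLK$. This cannot be proved even in ZF. Indeed, the frame of ideals of a nontrivial Boolean algebra is compact and completely regular, and a point of it yields a prime ideal.
\end{rem}

\section{The image of the localic completion}\label{sec:image}

\subsection{Arbitrary uniform spaces}
Let $\Pre_X$ denote the set of precompact balls of $X$.

\begin{lem}\label{lem:pre}
For a complete uniform space $X$, the topology $\cU(X)$ is locally compact if and only if $U_X\cov_X\Pre_X$. In that case $\Pre_X$ is a chart, and the bounded sets of points of $\cU(X)$ are the precompact sets.
\end{lem}
\begin{proof}
By (U2), any $V\ll U_X$ has a precompact set of points. This proves the forward implication and shows that bounded sets are precompact. Suppose that $U_X\cov_X\Pre_X$. Then (W1) holds because each $\Diamond x$ is a point, (W2) is trivial, and (W3) holds by completeness. Lemma \ref{lem:covering} and Proposition \ref{prop:L}(2) show that $\cU(X)$ is locally compact and that precompact sets are bounded.
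\end{proof}

The next definition is modelled on the iteration of uniform covers due to Ginsburg and Isbell \cite{GI}.

\begin{defi}
Let $\cS$ be an object of $\OLKd$ and let $X=\Pt(\cS)$. Let $\cB$ be the least class of subsets of $X$ such that
\begin{enumerate}[label=(I\arabic*)]
\item every bounded set is in $\cB$;
\item if $d$ is continuous on $\cS$ and $A\cap\Ball_d(x,1)\in\cB$ for all $x\in X$, then $A\in\cB$.
\end{enumerate}
We call $\cS$ \emph{inductively paracompact} if $X\in\cB$.
\end{defi}

By induction, $\cB$ is closed under subsets. By rescaling, any radius may be used in (I2).

\begin{thm}\label{thm:para}
An object of $\OLK$ is isomorphic to the localic completion of a uniform space if and only if it has dense points and is inductively paracompact.

The functor $\cU$ is an equivalence between the full subcategory of these objects and the category of complete uniform spaces $X$ with $U_X\cov_X\Pre_X$, whose morphisms are the functions that are uniformly continuous on precompact sets.
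\end{thm}
\begin{proof}
Suppose that $\cU(X)$ is locally compact. Replacing $X$ by $\hat X$, we may assume that $X$ is complete. Then $U_X\cov_X\Pre_X$, and $\cU(X)$ has dense points. Each $d\in M$ is continuous on $\cU(X)$ by (U2).

Apply Lemma \ref{lem:ind} with $U=\Pre_X$ and with $\Theta(b)$ the statement $b_*\in\cB$. Condition (i) holds by Lemma \ref{lem:pre}. For (ii), take $d$ and $\xi$ from Lemma \ref{lem:dich}. For every $z$, the set $b_*\cap\Ball_d(z,\xi)$ is either empty or contained in a member of $\cB$. So $b_*\in\cB$ by (I2). Thus all balls are in $\cB$, and a further use of (I2) gives $X\in\cB$.

Conversely, let $\cS$ in $\OLKd$ be inductively paracompact, and let $X=\Pt(\cS)$. For a set $N$ of continuous pseudometrics, define $\cB_N$ like $\cB$, but with $d\in N$ in (I2). Every member of $\cB$ belongs to some $\cB_N$. This follows by induction: at (I2), use Strong Collection, take the union of the collected sets, and add $d$.

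Choose $N$ with $X\in\cB_N$. Let $M$ consist of the finite sups of members of $N\cup\{d_\varphi\mid\varphi\in\Phi\}$, and let $W$ be as in Proposition \ref{prop:rec}. We claim that for $A\in\cB_N$, every ball $a$ with $a_*\subseteq A$ satisfies $a\cov_X W$. In case (I1), $a\in W$. In case (I2), each $c\in a\dn\cC^1_d$ satisfies $c_*\subseteq A\cap\Ball_d(x,1)$ for some $x$, so the claim follows from the induction hypothesis and (U2). Taking $A=X$ gives $U_X\cov_X W$. Hence $X$ is complete and $\cS\cong\cL(X,W)\cong\cU(X)$.

The second assertion now follows from Lemmas \ref{lem:pre} and \ref{lem:covering} and Proposition \ref{prop:ff}.
\end{proof}

\begin{rem}
In ZFC, inductive paracompactness is ordinary paracompactness. A paracompact locally compact Hausdorff space is a sum of $\sigma$-compact spaces, so one application of (I2) suffices. The converse follows from Isbell's theorem that complete uniform locales are paracompact \cite{Isb}. Thus $\omega_1$ lies in the image of $\cL$, but it is not the localic completion of any uniform space.
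\end{rem}

\subsection{Bishop locally compact spaces}
Call a uniform space \emph{proper} if it is complete and all its balls are precompact; equivalently, if $U_X$ is a chart. Bishop locally compact spaces are proper. Consider the following conditions on an object $\cS$ of $\OLKd$.
\begin{enumerate}[label=(B\arabic*)]
\item There is a continuous pseudometric on $\cS$ all of whose balls are bounded.
\item For every $V\ll S$, the open subtopology determined by $V$ is contained in a compact subtopology with dense points.
\end{enumerate}

\begin{prop}\label{prop:proper}
An object of $\OLKd$ is isomorphic to $\cU(X)$ for a proper space $X$ if and only if it satisfies \textup{(B1)}.
\end{prop}
\begin{proof}
If $X$ is proper, any $d\in M$ witnesses (B1), by Lemma \ref{lem:pre}. Conversely, let $d_0$ witness (B1). In Proposition \ref{prop:rec}, let $M$ consist of the sups of $d_0$ with finitely many $d_\varphi$. Then every ball is bounded, so $W=U_X$.
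\end{proof}

\begin{cor}\label{cor:compact}
The localic completion is an equivalence between compact uniform spaces with uniformly continuous functions and compact completely regular formal topologies with dense points.
\end{cor}
\begin{proof}
A compact completely regular topology is locally compact with $\wb=\rc$, and it satisfies (B1) with the zero pseudometric. If it has dense points, it is therefore $\cU(X)$ for a complete $X$, which is totally bounded because $\cU(X)$ is compact. The rest follows from Theorem \ref{thm:main}.
\end{proof}

Call $\cS$ \emph{$\sigma$-compact} if it is covered by a sequence of subsets $V_n\ll S$.

\begin{prop}\label{prop:sigma}
Let $\cS$ be an object of $\OLKd$ that has a point. Then \textup{(B1)} implies that $\cS$ is $\sigma$-compact. Under Countable Choice the converse holds.
\end{prop}
\begin{proof}
If $X$ is proper and $x_0\in X$, the balls $\ball_d(x_0,n+1)$ for a fixed $d$ cover $\cU(X)$ by (U2), and each is way below the next.

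Conversely, each $V_n$ is covered by finitely many inner elements, in the sense of the proof of Proposition \ref{prop:rec}. A finite maximum of members of $\Phi$ then gives a continuous $\varphi_n\colon \Pt(\cS)\to[0,1]$ that equals $1$ on $(V_n)_*$ and for which $\{\varphi_n>0\}$ is bounded. Choose these functions for all $n$, and replace $\varphi_n$ by $\max_{k\le n}\varphi_k$. Put $\psi=\sum_n(1-\varphi_n)$. On $(V_k)_*$ the terms with $n\ge k$ vanish, so $\psi$ is well defined and continuous on $\cS$. Since $\psi\ge(n+1)(1-\varphi_n)$, the set $\{\psi<n+1\}$ is bounded. Thus $d_\psi$ witnesses (B1).
\end{proof}

The next proposition uses the correspondence between total boundedness and overtness studied by Spitters \cite{Spi}.

\begin{prop}\label{prop:B2}
A proper space $X$ is Bishop locally compact if and only if $\cU(X)$ satisfies \textup{(B2)}.
\end{prop}
\begin{proof}
Assume (B2), and let $b$ be a ball. Then $b\ll U_X$, so the open subtopology determined by $b$ lies in a compact subtopology $\cT$ with dense points. The points of $\cT$ are points of $X$. By Strong Collection, there is a set $K_0$ of points of $\cT$ that meets every ball positive in $\cT$.

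For any $d$ and $\varepsilon$, finitely many positive members of $\cC^\varepsilon_d$ cover $\cT$. A point of $K_0$ from each gives a $2\varepsilon$-net for $K_0$. So $K_0$ is totally bounded, and its closure $K$ is compact. Each $x\in b_*$ is a point of $\cT$, so every ball around $x$ meets $K_0$. Hence $b_*\subseteq K$.

Conversely, let $X$ be Bishop locally compact and let $V\ll U_X$. Finitely many members of some $\cC^1_d$ cover $V$. If there are none, the empty subtopology will do. Otherwise $V\cov_X b$ for a single ball $b$. Choose a compact $K\supseteq b_*$, with inclusion $j\colon K\to X$, and let $\cT$ be the image of $r_j\colon\cU(K)\to\cU(X)$. Since $\cU(K)$ is compact and has dense points, the same holds for $\cT$.

It remains to show that $r_j^-a\cov_K r_j^-U$ implies $a\dn b\cov_X U$. Let $c'<c\in a\dn b$, and choose $c''$ with $c'<c''<c$. As $c_*\subseteq K$, restricting pseudometrics turns $c'<c''$ into balls of $K$ with the same points, and $c''\mathrel{r_j}a$. Thus $c'_*\Subset r_j^-a$ in $K$. By Lemma \ref{lem:cover}(3), $c'_*\Subset r_j^-U$ in $K$, and therefore $c'_*\Subset U$ in $X$. By Proposition \ref{prop:L}(1), $c\cov_X U$.
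\end{proof}

Combining these propositions, we obtain the image of Kawai's functor.

\begin{thm}\label{thm:bishop}
The localic completion is an equivalence between $\LKUSpa$ and the full subcategory of $\OLK$ on the objects that have dense points and satisfy \textup{(B1)} and \textup{(B2)}.
\end{thm}

\section{Recursive counterexamples}\label{sec:rec}

Classically, (B2) holds automatically and the choice of a chart is immaterial. We show that neither simplification is available constructively.

Throughout this section we assume Markov's principle ($\MP$) and Extended Church's Thesis ($\ECT$) \cite[Chapter 4]{TvD}. The latter says that if $\vartheta$ is an almost negative arithmetical formula and $\forall n\,(\vartheta(n)\to\exists m\,\psi(n,m))$, where $\psi$ is arbitrary, then there is an index $u$ such that $\{u\}(n)$ is defined and $\psi(n,\{u\}(n))$ holds whenever $\vartheta(n)$. Under $\MP$, almost negative arithmetical formulas are stable under double negation.

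Rathjen's realizability interpretation \cite{Rat}, carried out in ZFC, validates $\CZF+\REA+\DC+\ECT+\MP$. Hence the statements refuted below are not provable in $\CZF+\REA+\DC$.

\subsection{Precompact balls outside all compact sets}
Let $\Lambda$ be $[0,1]$ or $[0,\infty)$. Fix a recursive surjection $n\mapsto(\col(n),q_n)$ from $\Nat$ onto $\Nat\times(\Lambda\cap\Rat)$ all of whose fibres are infinite. We shall add to $\Lambda$ an isolated point $e_n$ over each $q_n$, as in the Alexandroff duplicate. We shall also add isolated points $p_i$, each of which may or may not turn out to be some $e_n$. A totally bounded set has to decide which of these points it contains, and the $p_i$ are chosen to defeat every decision procedure.

A \emph{probe in column $c$} is an index $a$ of a total recursive sequence $n_k=\{a\}(k)$ such that, for all $k$,
\begin{gather*}
 \col(n_k)=c,\qquad |q_{n_{k+1}}-q_{n_k}|\le2^{-k},\qquad n_k\le n_{k+1},\\
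 n_k=n_{k+1}\implies n_{k+1}=n_{k+2}.
\end{gather*}
Put $t_a=\lim_k q_{n_k}\in\Lambda$. The probe \emph{lands at} $n$ if $n_k=n_{k+1}=n$ for some $k$. It lands at no more than one $n$. Whether it lands at a given $n$ is decidable, since only $k\le n$ need be inspected.

Regard each number $c$ as a pair $\langle u,v\rangle$ of indices. Say that $c$ \emph{predicts} a probe $a$ if $\{v\}(c,a)$ is defined and, whenever $a$ lands at $n$, the value $\{u\}(n)$ is defined and equal to $\{v\}(c,a)$. Let $I$ be the set of pairs $(c,a)$ such that $a$ is a probe in column $c$ not predicted by $c$, and no smaller number is such a probe. Prediction and membership in $I$ are almost negative. For each $c$ there is at most one $a$ with $(c,a)\in I$.

Write the elements of $\Lambda\times2^{\Nat}\times2^{I}$ as $x=(t(x),h(x),g(x))$. For finite $F\subseteq\Nat$ and $G\subseteq I$, let $d_{F,G}$ be the maximum of the distances in the coordinates $t$, $h_n$ $(n\in F)$ and $g_i$ $(i\in G)$. These pseudometrics make the product a complete uniform space. Define points $e_n$ for $n\in\Nat$, and $p_i$ for $i=(c,a)\in I$, by
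\begin{align*}
 t(e_n)&=q_n, & h_m(e_n)=1&\iff m=n, & g_{(c',a')}(e_n)=1&\iff a'\text{ lands at }n,\\
 t(p_i)&=t_a, & h_m(p_i)=1&\iff a\text{ lands at }m, & g_{i'}(p_i)=1&\iff i'=i .
\end{align*}
If $a$ lands at $n$, then $p_{(c,a)}=e_n$. Indeed, $t_a=q_n$, and any $(c',a')\in I$ such that $a'$ lands at $n$ has $c'=\col(n)=c$, and so equals $(c,a)$. Let
\[
 X_\Lambda=\{x\mid \forall n\,(h_n(x)=1\to x=e_n)\ \text{ and }\ \forall i\,(g_i(x)=1\to x=p_i)\}.
\]
This set contains every $e_n$, every $p_i$, and the points $(t,0,0)$ for $t\in\Lambda$.

\begin{lem}\label{lem:Xproper}
$X_\Lambda$ is proper, and $X_{[0,1]}$ is compact.
\end{lem}
\begin{proof}
Let $x$ be in the closure of $X_\Lambda$ and let $h_n(x)=1$. Every sufficiently good approximation to $x$ in $X_\Lambda$ has $h_n=1$ and so equals $e_n$. Hence $x=e_n$. The same argument applies to $g_i$. So $X_\Lambda$ is closed in the product, and therefore complete.

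Next, each set $\{x\in X_\Lambda\mid t(x)\le R\}$ with $R\in\Nat$ is precompact. For an $\varepsilon$-net with respect to $d_{F,G}$, take the $e_n$ with $n\in F$, the $p_i$ with $i\in G$, and the points $(t,0,0)$ with $t$ in a finite $\varepsilon$-net of $\Lambda\cap[0,R]$. This works because a point of $X_\Lambda$ either is one of these $e_n$ or $p_i$, or has all its coordinates in $F$ and $G$ equal to $0$. Every ball lies in such a set, and so does the whole of $X_{[0,1]}$.
\end{proof}

The middle step of the next proof adapts the continuity argument of Kreisel, Lacombe, Shoenfield and Tseitin (see \cite{TvD}).

\begin{lem}\label{lem:noK}
Let $R\in\Lambda$ be a positive rational. No totally bounded $K\subseteq X_\Lambda$ contains all points with $t=0$ and no point with $t=R$.
\end{lem}
\begin{proof}
Suppose that $K$ is such a set.

\emph{Step 1: some $c$ predicts every probe in column $c$.} Take a finite $\frac12$-net in $K$ with respect to $d_{\{n\},\emptyset}$. Then $e_n\in K$ if and only if a member of the net has $h_n=1$. So $e_n\in K$ is decidable. Likewise $p_i\in K$ is decidable for $i\in I$.

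Let $\chi(n)$ be $1$ if $e_n\in K$, and $0$ otherwise. By $\ECT$, $\chi=\{u\}$ for some $u$. Again by $\ECT$, there is $v$ such that, for each $(c,a)\in I$, the value $\{v\}(c,a)$ is $1$ if $p_{(c,a)}\in K$ and $0$ otherwise. Fix $c=\langle u,v\rangle$.

If $(c,a)\in I$, then $c$ predicts $a$, because $p_{(c,a)}=e_n$ whenever $a$ lands at $n$. This contradicts the definition of $I$. By course-of-values induction on $a$, it follows that no $a$ is a probe in column $c$ which $c$ fails to predict. Prediction is stable, so $c$ predicts every probe in column $c$.

\emph{Step 2: $\chi$ is locally eventually constant in column $c$.} Let $(r_k)$ be a recursive sequence in $\Lambda\cap\Rat$ with $|r_{k+1}-r_k|\le2^{-k}$. We claim that there are $s$ and $m$ such that $\chi$ is constant on
\begin{equation}\label{eq:tail}
 \{n>m\mid \col(n)=c,\ |q_n-r_s|\le2^{-s}\}.
\end{equation}
Take a strictly increasing recursive sequence $(m_k)$ with $\col(m_k)=c$ and $q_{m_k}=r_k$. The recursion theorem gives an index $a$ that behaves as follows on input $k$.
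\begin{itemize}
\item If the computation of $\{v\}(c,a)$ does not halt in fewer than $k$ steps, output $m_k$.
\item If it halts at step $s<k$ with value $j$, search for the least $n>m_s$ with $\col(n)=c$, $|q_n-r_s|\le2^{-s}$ and $\chi(n)\ne j$, and output it.
\end{itemize}
If $\{v\}(c,a)$ were undefined, then $a$ would be a probe in column $c$, and Step 1 would make $\{v\}(c,a)$ defined. By $\MP$, the computation therefore halts, say at step $s$ with value $j$. If the search succeeded with output $n$, then $a$ would be the probe $m_0,\dots,m_s,n,n,\dots$, which lands at $n$. Step 1 would then give $\chi(n)=j$, a contradiction. Hence $\chi=j$ on the set \eqref{eq:tail} with $m=m_s$.

\emph{Step 3: bisection.} Apply Step 2 to constant sequences. For each $r\in\Lambda\cap\Rat$, the function $\chi$ has an eventual value $\bar\chi(r)$ on the infinite set $\{n\mid\col(n)=c,\ q_n=r\}$. By the hypothesis on $K$, we have $\bar\chi(0)=1$ and $\bar\chi(R)=0$.

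Bisecting $[0,R]$ and discarding some initial intervals, we obtain nested rational intervals $[r_k,r'_k]$ of length at most $2^{-k}$ with $\bar\chi(r_k)=1$ and $\bar\chi(r'_k)=0$. The sequence $(r_k)$ is recursive by $\ECT$. Step 2 gives an $s$ with $\bar\chi(r_s)=\bar\chi(r'_s)$, a contradiction.
\end{proof}

\begin{thm}[$\ECT+\MP$]\label{thm:counter}
\leavevmode
\begin{enumerate}
\item There is a $\sigma$-compact object of $\OLKd$ that has a point and satisfies \textup{(B1)}, but is not isomorphic to the localic completion of any Bishop locally compact uniform space.
\item There are a compact uniform space $X$ and a uniformly continuous function $t\colon X\to[0,1]$ such that, for every real $s$ with $0\le s<1$, the set $\{t\le s\}$ is inhabited and not totally bounded.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $X=X_{[0,\infty)}$. By Lemma \ref{lem:Xproper} and Propositions \ref{prop:proper} and \ref{prop:sigma}, $\cU(X)$ satisfies (B1) and is $\sigma$-compact. The function $t$ is bounded on any compact subset. So by Lemma \ref{lem:noK}, no compact subset contains the ball $\{t<1\}$. By Proposition \ref{prop:B2}, $\cU(X)$ does not satisfy (B2), and Theorem \ref{thm:bishop} applies.

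(2) Take $X=X_{[0,1]}$ and $R=1$ in Lemma \ref{lem:noK}.
\end{proof}

\begin{rem}
Theorem 5.4.6 of \cite{BV}, as discussed in \cite{Bri}, concerns a uniformly continuous real function on a totally bounded subset of a locally convex space. It asserts that, for all but countably many $s$, the sublevel set at $s$ is totally bounded or empty. Now $X_{[0,1]}$ is a totally bounded subset of $\Real\times\Real^{\Nat}\times\Real^{I}$ with the coordinate seminorms. With $\DC$, any sequence of reals is avoided by some $s\in(0,1)$. So Theorem \ref{thm:counter}(2) shows that the assertion is not provable in $\CZF+\REA+\DC$.
\end{rem}

\subsection{Charts cannot be eliminated}
One might hope to dispense with charts by giving every space its largest chart (Example \ref{eg:charts}). We show that Theorem \ref{thm:main} then fails.

Give $2^{\Nat}$ its usual compact metric, and put $H_{j,\beta}=\{x\mid x(j)=\beta\}$ for $\beta\in\{0,1\}$. Let $x_0,x_1,\dots$ be a primitive recursive list of the eventually zero sequences. Say that $\langle u,v\rangle$ \emph{succeeds on} $(j,\beta)$ if $\{v\}(j,\beta)$ has a value $\ell$, and $\{u\}(m,n)=0$ whenever $x_m,x_n\in H_{j,\beta}$ agree below $\ell$. Define two sets of pairs $(j,\beta)$.
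\begin{itemize}
\item $Q_0$ consists of the pairs $(2k,\beta)$ with $\{k\}(2k)=\beta$.
\item For $j=2\langle u,v\rangle+1$, the set $Q_1$ contains $(j,0)$ if $\langle u,v\rangle$ does not succeed on $(j,0)$. It contains $(j,1)$ if $\langle u,v\rangle$ succeeds on $(j,0)$ but not on $(j,1)$.
\end{itemize}
Success and membership in $Q_1$ are almost negative. The set $Q=Q_0\cup Q_1$ never contains both $(j,0)$ and $(j,1)$. Hence no finite family of sets $H_{j,\beta}$ with $(j,\beta)\in Q$ covers $2^{\Nat}$. On the other hand, those with $(j,\beta)\in Q_0$ do cover $2^{\Nat}$, since every binary sequence is recursive. This is Kleene's familiar singular cover.

For a bounded formula $E$, let $W_E$ be the set of balls $a$ of $2^{\Nat}$ such that either $E$ holds, or $a_*\subseteq H_{j,\beta}$ for some $(j,\beta)\in Q$. This is a chart. Put $\cS_E=\cL(2^{\Nat},W_E)$. If $\cS_E$ is compact, then finitely many balls of $W_E$ cover $2^{\Nat}$, and so $E$ holds.

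\begin{lem}\label{lem:SE}
Assume $\neg\neg E$. If $(X,W)$ is a charted space with $\cL(X,W)\cong\cS_E$, then $X$ is compact.
\end{lem}
\begin{proof}
By Proposition \ref{prop:ff}, we may assume that $X=(2^{\Nat},M)$ and that the identity is a morphism $(2^{\Nat},W_E)\to(X,W)$. For $(j,\beta)\in Q$ we have $H_{j,\beta}\Subset W_E$. So $H_{j,\beta}\Subset W$, and each $d\in M$ is uniformly continuous on $H_{j,\beta}$ for the usual metric. If $E$ holds, then also $X\Subset W$.

\emph{$X$ is totally bounded.} Fix $d\in M$ and $\varepsilon$. By $\ECT$, there is an index $u$ of a total function with values in $\{0,1\}$ such that $\{u\}(m,n)=0$ implies $d(x_m,x_n)<\varepsilon$, and $\{u\}(m,n)=1$ implies $d(x_m,x_n)>\varepsilon/2$. By uniform continuity and $\ECT$, there is $v$ such that $\langle u,v\rangle$ succeeds on every member of $Q_1$.

Let $j=2\langle u,v\rangle+1$. If $\langle u,v\rangle$ did not succeed on $(j,0)$, that pair would be in $Q_1$, a contradiction. By stability it succeeds on $(j,0)$. In the same way it succeeds on $(j,1)$. So there is $\ell>j$ such that $d(x_m,x_n)<\varepsilon$ whenever $x_m$ and $x_n$ agree below $\ell$.

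Every $x$ lies in a set $H_{j',\beta}$ on which $d$ is uniformly continuous. Hence $x$ is within $\varepsilon$ of some $x_m$ that agrees with it below $\ell$. Thus the $2^\ell$ sequences vanishing from $\ell$ onwards form a $2\varepsilon$-net.

\emph{$X$ is complete.} Let $\alpha$ be a formal point of $\cU(X)$, and let $H^0,H^1,\dots$ enumerate the sets $H_{j,\beta}$ with $(j,\beta)\in Q_0$. If $b<w\in W$, then by Lemma \ref{lem:dich} and (U2), either $w\in\alpha$, or $\alpha$ contains a ball disjoint from $b_*$. Since $H^n\Subset W$, it follows that for each $n$,
\[
 \alpha\meets W\qquad\text{or}\qquad \alpha\ne\Diamond x\ \text{ for all }x\in H^n .
\]
By $\ECT$, there is a binary sequence $\lambda$ such that $\lambda_n=1$ implies the first alternative and $\lambda_n=0$ implies the second.

Suppose that $\lambda_n=0$ for all $n$. Then $\alpha\ne\Diamond x$ for every $x$. If $E$ held, we would have $X\Subset W$, so $U_X\cov_X W$ by Lemma \ref{lem:cover}, and $X$ would be complete. Hence $\neg E$, a contradiction. By $\MP$, some $\lambda_n$ equals $1$. So $\alpha\meets W$, and $\alpha=\Diamond x$ for some $x$ by (W3).
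\end{proof}

\begin{thm}[$\ECT+\MP$]\label{thm:chartneeded}
It is false that every object of $\OLKd$ is isomorphic to $\cL(X,W)$ for some uniform space $X$ with its largest chart $W$.
\end{thm}
\begin{proof}
Suppose the contrary. For $k\in\Nat$, let $E$ say that $\{k\}(k)$ is either defined or not defined. Then $\neg\neg E$. Take $X$ and its largest chart $W$ with $\cL(X,W)\cong\cS_E$. By Lemma \ref{lem:SE}, $X$ is compact. So $W=U_X$, and $\cS_E\cong\cU(X)$ is compact. Hence $E$ holds. As $k$ is arbitrary, $\ECT$ makes the halting problem recursive, which is absurd.
\end{proof}

The same proof excludes every other rule for selecting a chart from the uniform structure, provided that the rule gives back $\cU(X)$ on compact spaces.

\section{Further work}

In ZFC, one application of (I2) always suffices to witness inductive paracompactness. We do not know which choice principles are needed for this collapse. It would also be useful to know what becomes of Theorems \ref{thm:main} and \ref{thm:para} for the generalised uniform spaces of \cite{Kaw}, whose distances are upper reals. Lemma \ref{lem:dich} compares a distance with rationals from both sides, so our proofs do not carry over to that setting.

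\begin{thebibliography}{99}

\bibitem{Acz} P.~Aczel. Aspects of general topology in constructive set theory. \emph{Ann. Pure Appl. Logic} 137 (2006), 3--29.

\bibitem{AR} P.~Aczel and M.~Rathjen. \emph{Notes on constructive set theory}. Report 40, Institut Mittag-Leffler, 2000/2001.

\bibitem{Bis} E.~Bishop. \emph{Foundations of Constructive Analysis}. McGraw-Hill, 1967.

\bibitem{Bri} D.~S. Bridges. Constructive notes on locally convex spaces. arXiv:2606.12746, 2026.

\bibitem{BV} D.~S. Bridges and L.~S. V\^{\i}\c{t}\u{a}. \emph{Techniques of Constructive Analysis}. Springer, 2006.

\bibitem{Cur} G.~Curi. Constructive metrisability in point-free topology. \emph{Theoret. Comput. Sci.} 305 (2003), 85--109.

\bibitem{GI} S.~Ginsburg and J.~R. Isbell. Some operators on uniform spaces. \emph{Trans. Amer. Math. Soc.} 93 (1959), 145--168.

\bibitem{Isa} V.~Isaev. A constructive approach to complete spaces. arXiv:2412.20835.

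\bibitem{Isb} J.~R. Isbell. Atomless parts of spaces. \emph{Math. Scand.} 31 (1972), 5--32.

\bibitem{Joh} P.~T. Johnstone. \emph{Stone Spaces}. Cambridge University Press, 1982.

\bibitem{Kaw} T.~Kawai. Localic completion of uniform spaces. \emph{Log. Methods Comput. Sci.} 13(3:22), 2017. arXiv:1703.02255.

\bibitem{KawC} T.~Kawai. Point-free characterisation of Bishop compact metric spaces. \emph{J. Log. Anal.} 9 (2017).

\bibitem{KawLC} T.~Kawai. A point-free characterisation of Bishop locally compact metric spaces. \emph{J. Log. Anal.} 9 (2017).

\bibitem{Man} G.~Manuell. Uniform locales and their constructive aspects. \emph{Theory Appl. Categ.} 41 (2024), no.~8.

\bibitem{Pal07} E.~Palmgren. A constructive and functorial embedding of locally compact metric spaces into locales. \emph{Topology Appl.} 154 (2007), 1854--1880.

\bibitem{Pal10} E.~Palmgren. Open sublocales of localic completions. \emph{J. Log. Anal.} 2 (2010).

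\bibitem{Rat} M.~Rathjen. Realizability for constructive Zermelo--Fraenkel set theory. In \emph{Logic Colloquium '03}, Lecture Notes in Logic 24, 2006, 282--314.

\bibitem{Sam} G.~Sambin. Intuitionistic formal spaces: a first communication. In \emph{Mathematical Logic and its Applications}, Plenum, 1987, 187--204.

\bibitem{Spi} B.~Spitters. Locatedness and overt sublocales. \emph{Ann. Pure Appl. Logic} 162 (2010), 36--54.

\bibitem{TvD} A.~S. Troelstra and D.~van Dalen. \emph{Constructivism in Mathematics}, Vol.~I. North-Holland, 1988.

\bibitem{Vic} S.~Vickers. Localic completion of generalized metric spaces I. \emph{Theory Appl. Categ.} 14 (2005), 328--356.

\end{thebibliography}

\end{document}
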